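\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the extension theorem for signotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a lemma of Levi from 1926, a new pseudoline can be drawn through two given points of a pseudoline arrangement. Bergold, Felsner, and Scheucher generalized this to signotopes of odd rank. Their argument follows a partial order on the crossings through a sequence of rotations of the signotope.

In this article, we prove their theorem by writing down the extension. Two sums in base~$3$ map each crossing to a point of the plane, and the straight line through the images of the two prescribed crossings determines all new signs. The proof uses neither rotations nor the partial order, and it starts from the definition of a signotope. It also covers the more general version in which the prescribed crossings share elements.
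\end{abstract}

\section{Introduction}

Two points of the plane can always be joined by a line. Levi showed that this fact survives when an arrangement of lines is replaced by an arrangement of \emph{pseudolines}, that is, of simple curves, unbounded at both ends, any two of which meet exactly once and cross there.

\begin{theorem}[Levi's extension lemma \cite{Levi}]
If no pseudoline of an arrangement contains both of two given points, then a pseudoline through these points can be added to the arrangement.
\end{theorem}

Further proofs can be found in \cite{AMRS,FW,Schaefer}. For pseudoplanes in $\mathbb{R}^3$ the analogous statement is false: Goodman and Pollack \cite{GP} gave a counterexample with three prescribed points, and Richter-Gebert \cite{RG} gave one with two. Nevertheless, Bergold, Felsner, and Scheucher \cite{BFS} obtained an extension theorem in every even dimension for the arrangements encoded by signotopes; see also \cite{Bergold}. We give a short and self-contained proof of their result. After recalling the definitions (Section~\ref{ssec:signotopes}) and the statement (Section~\ref{ssec:statement}), we compare the two proofs in Section~\ref{ssec:earlier}.

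\subsection{Signotopes}\label{ssec:signotopes}

Let $E$ be a finite set of real numbers, usually $E=[n]=\{1,\dots,n\}$, and let $\sigma\colon\binom{E}{r}\to\{+1,-1\}$. A \emph{packet} is a subset $Y=\{y_1<\dots<y_{r+1}\}$ of $E$. Its \emph{sign sequence} is
\[
\sigma(Y\setminus\{y_1\}),\ \dots,\ \sigma(Y\setminus\{y_{r+1}\}),
\]
and we call $\sigma(Y\setminus\{y\})$ the sign at \emph{position} $y$. The map $\sigma$ is a \emph{signotope of rank $r$}, or \emph{$r$-signotope}, if no packet has more than one sign change. An $r$-subset is a \emph{fliple} if $\sigma$ remains a signotope when the sign of this subset is reversed.

Signotopes of rank $3$ encode simple pseudoline arrangements \cite{FW}, where pairs of elements are crossing points and fliples are triangular cells. In any rank, we therefore refer to the $(r-1)$-subsets as \emph{crossings}. We abbreviate $A\cup\{y\}$ by $A+y$.

\subsection{The extension theorem}\label{ssec:statement}

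We place the new element at a half-integer, so that the old elements keep their names.

\begin{definition*}
Let $\sigma$ be an $r$-signotope on $[n]$ and $e\in\{\frac12,\frac32,\dots,n+\frac12\}$. An \emph{extension} of $\sigma$ by $e$ is an $r$-signotope $\sigma^*$ on $[n]+e$ which agrees with $\sigma$ on $\binom{[n]}{r}$. It \emph{passes through} a crossing $A$ of $\sigma$ if $A+e$ is a fliple of $\sigma^*$. We call $\sigma$ \emph{$2$-extendable} if for any two disjoint crossings some extension passes through both.
\end{definition*}

Renumbering $[n]+e$ increasingly as $[n+1]$ gives the definition in \cite{BFS}, with extending element $k=e+\frac12$.

\begin{theorem}[Extension theorem for odd rank \cite{BFS}]\label{thm:odd}
All signotopes of odd rank $r\ge3$ are $2$-extendable.
\end{theorem}

This is the case $I\cap J=\emptyset$ of the next statement, which is Corollary~1.3 of \cite{BFS} and which we prove directly.

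\begin{theorem}[Extension theorem for arbitrary intersections \cite{BFS}]\label{thm:general}
If $I$ and $J$ are crossings of an $r$-signotope $\sigma$ on $[n]$ and $r+|I\cap J|$ is odd, then some extension of $\sigma$ passes through $I$ and~$J$.
\end{theorem}

\subsection{Relation to earlier work}\label{ssec:earlier}

The only earlier proof for general rank known to us is that of Bergold, Felsner, and Scheucher; we refer to the arXiv version of \cite{BFS} throughout. It rests on a partial order on the crossings, whose existence is an acyclicity result of Felsner and Weil \cite[Lemma~10]{FW}. The signotope is rotated until $I$ and $J$ become incomparable, extended by a last element along a down-set, and rotated back. This requires lemmas on how rotation affects packets, fliples, deletions, and chains of the partial order.

Here the signotope stays fixed. The position of the new element is read off from a single sequence of $n$ numbers, and the new signs are given by a formula. None of the lemmas on rotation is needed, and acyclicity is a by-product (Section~\ref{sec:example}).

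Some ingredients have precursors. Proposition~\ref{prop:height} is a version, for an arbitrary position, of the down-set construction in \cite[Section~3]{BFS}. The cases $y=1$ and $y=n$ of Lemma~\ref{lem:arc} correspond to the lemma on up-sets and down-sets in \cite[Appendix~B]{BFS}. Testing an extension on contractions of rank~$2$, which is what Lemma~\ref{lem:cycle} amounts to, and choosing signs by a lexicographic rule are ideas of Las Vergnas; see \cite[Sections~7.1 and~7.2]{OM}.

Our choice of the position is motivated by Miyata's interpretation of signotopes through points and polynomial curves \cite{Miyata}. Suppose that the elements are points in the plane with abscissas $1,\dots,n$, and that a crossing $A$ stands for the polynomial $P_A$ of degree at most $r-2$ through its points. The new point should lie on the graphs of $P_I$ and $P_J$, so we look for a root of
\[
\bigl(P_J(t)-P_I(t)\bigr)\Big/\prod_{c\in I\cap J}(t-c).
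\]
Generically, this polynomial has the odd degree $r-2-|I\cap J|$. The sequence $d_{IJ}$ below is a combinatorial substitute for it. The proof itself makes no use of this picture or of any cited result.

\section{Preliminaries}\label{sec:prelim}

We begin with a cyclically symmetric description of the forbidden sign sequences.

\begin{lemma}\label{lem:cycle}
Let $\tau\colon\binom{E}{r}\to\{+1,-1\}$ be any map, let $Y$ be a packet, and fix $y\in Y$. Then $Y$ has more than one sign change if and only if we can write $Y=C+a+b+y$ with $|C|=r-2$ and
\begin{equation}\label{eq:cycle}
\begin{aligned}
\tau(C+a+b)&=\sgn(b-a),\\
\tau(C+b+y)&=\sgn(y-b),\\
\tau(C+y+a)&=\sgn(a-y).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The equations prescribe the signs at the positions $y$, $a$, and $b$. Read in increasing order of position, the prescribed signs alternate: by cyclic symmetry it suffices to check this when $y$ lies between $a$ and $b$, and then $\sgn(y-b)=\sgn(a-y)=-\sgn(b-a)$. So \eqref{eq:cycle} forces two sign changes.

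Conversely, a sequence with at least two sign changes has three consecutive maximal runs of equal signs, one of which contains position $y$. Take $y$ and one position from each of the other two runs. Name the latter $a$ and $b$ in such a way that the first equation holds. The actual and the prescribed signs both alternate and agree at $y$, so all three equations hold.
\end{proof}

From now on, $\sigma$ is an $r$-signotope on $[n]$. For a crossing $A$ and $y\in A$ we set $\sigma(A+y)=0$. For $S\subseteq[n]$ and $t\in\mathbb{R}$ let
\[
\eps_S(t)=(-1)^{|\{s\in S\,:\,s>t\}|}.
\]
This is multiplicative over disjoint unions, and $\eps_{\{a\}}(t)=\sgn(t-a)$ for $t\ne a$. We compare two crossings $A$ and $B$ by the sequence
\begin{equation}\label{eq:d}
d_{AB}(y)=\eps_{A\setminus B}(y)\,\sigma(A+y)-\eps_{B\setminus A}(y)\,\sigma(B+y),\qquad y=1,\dots,n.
\end{equation}
If $y$ lies in the symmetric difference $A\triangle B$, then exactly one of the two terms vanishes, and hence $d_{AB}(y)\neq0$.

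Two distinct crossings of the form $A=C+a$ and $B=C+b$ with $|C|=r-2$ form an \emph{arc} $A\to B$ if $\sigma(C+a+b)=\sgn(b-a)$.

\begin{lemma}\label{lem:arc}
For an arc $A\to B$, the sequence $d_{AB}$ is nonnegative and not identically zero.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, the entry $d_{AB}(y)$ is $0$ for $y\in C$ and $1$ for $y\in\{a,b\}$. For any other $y$ it equals $\sgn(y-a)\,\sigma(A+y)-\sgn(y-b)\,\sigma(B+y)$. This is negative only if $\sigma(A+y)=\sgn(a-y)$ and $\sigma(B+y)=\sgn(y-b)$. But then $\sigma$ would satisfy \eqref{eq:cycle}, which Lemma~\ref{lem:cycle} rules out.
\end{proof}

For a half-integer $e$, we assign two coordinates to every crossing $A$, where $y$ ranges over $[n]$:
\[
L_e(A)=\eps_A(e)\sum_{y<e}3^{y}\,\sigma(A+y),
\qquad
R_e(A)=\eps_A(e)\sum_{y>e}3^{-y}\,\sigma(A+y).
\]
They detect the nonzero entries of $d_{AB}$ which are closest to $e$.

\begin{lemma}\label{lem:nearest}
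For any two crossings $A$ and $B$,
\begin{itemize}
\item $\eps_{A\cap B}(e)\bigl(L_e(A)-L_e(B)\bigr)$ has the sign of the last nonzero entry $d_{AB}(y)$ with $y<e$;
\item $\eps_{A\cap B}(e)\bigl(R_e(A)-R_e(B)\bigr)$ has the sign of the first nonzero entry $d_{AB}(y)$ with $y>e$.
\end{itemize}
If there is no such entry, the respective expression is zero.
\end{lemma}

\begin{proof}
The two expressions are $\sum_{y<e}3^yd'(y)$ and $\sum_{y>e}3^{-y}d'(y)$, where
\[
d'(y)=\eps_{A\setminus B}(e)\,\sigma(A+y)-\eps_{B\setminus A}(e)\,\sigma(B+y)\in\{0,\pm1,\pm2\}.
\]
If no element of $A\triangle B$ lies strictly between $y$ and $e$, then $d'(y)=d_{AB}(y)$. Indeed, $\eps_{A\setminus B}(y)$ and $\eps_{A\setminus B}(e)$ can then differ only for $y\in A\setminus B$, in which case $\sigma(A+y)=0$; the same goes for the second term. Now walk away from $e$ in either direction. As $d_{AB}$ is nonzero on $A\triangle B$, the sequences $d'$ and $d_{AB}$ agree up to and including the first nonzero entry of $d_{AB}$ that we meet, and they agree all the way if we meet none. Such an entry outweighs all remaining terms of the sum, because $2(3^{-1}+\dots+3^{-m})<1$ for every $m$.
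\end{proof}

\section{Extension theorem for signotopes}\label{sec:proof}

The plan is to map each crossing $A$ to a point $(L(A),R(A))$ and to cut the plane along the line through the images of $I$ and $J$. We first state when such a cut defines an extension. A real function $h$ on the crossings is a \emph{height function at $e$} if
\begin{equation}\label{eq:height}
\eps_{A\cap B}(e)\bigl(h(A)-h(B)\bigr)>0\qquad\text{for every arc } A\to B.
\end{equation}

\begin{proposition}[Extension for crossings of equal height]\label{prop:height}
If $h$ is a height function at $e$ with $h(I)=h(J)$, then some extension of $\sigma$ by $e$ passes through $I$ and $J$.
\end{proposition}

\begin{proof}
After subtracting a constant, we have $h(I)=h(J)=0$. Keep the signs of $\sigma$ and put
\[
\sigma^*(A+e)=\eps_A(e)\,\sgn h(A)\qquad\text{if } h(A)\ne0.
\]
If $h(A)=0$, choose $\sigma^*(A+e)$ arbitrarily. We claim that every such choice gives a signotope. In particular, $I+e$ and $J+e$ are then fliples.

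Suppose that some packet has more than one sign change. It must contain $e$, so Lemma~\ref{lem:cycle} with $y=e$ yields an arc $A=C+a\to B=C+b$ with
\[
\sigma^*(A+e)=\sgn(a-e)=-\eps_A(e)\,\eps_C(e),\qquad
\sigma^*(B+e)=\sgn(e-b)=\eps_B(e)\,\eps_C(e).
\]
By the definition of $\sigma^*$, this implies $\eps_C(e)\,h(A)\le0\le\eps_C(e)\,h(B)$, contradicting \eqref{eq:height}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:odd} and~\ref{thm:general}}

Let $r+|I\cap J|$ be odd. We specify a position $e$ and two functions $L$ and $R$ such that
\begin{enumerate}
\item[(i)] $L+\lambda R$ is a height function at $e$ for every $\lambda>0$, and
\item[(ii)] $\sgn\bigl(L(I)-L(J)\bigr)=-\sgn\bigl(R(I)-R(J)\bigr)$.
\end{enumerate}
This suffices: by (ii) there is a $\lambda>0$ for which $h=L+\lambda R$ satisfies $h(I)=h(J)$, and by (i) Proposition~\ref{prop:height} applies to $h$.

\medskip\noindent
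\emph{Case 1: $d_{IJ}$ has both positive and negative entries.}
Choose $e$ between two entries of opposite signs which are separated only by zeros, and let $L=L_e$ and $R=R_e$. Lemma~\ref{lem:nearest} gives (ii). For an arc, Lemma~\ref{lem:arc} shows that both expressions in Lemma~\ref{lem:nearest} are nonnegative and at least one is positive. This gives (i).

\medskip\noindent
\emph{Case 2: all nonzero entries of $d_{IJ}$, if any, have the same sign.}
Let $e=n+\frac12$, $L=L_e$, and $R=(-1)^rR_{1/2}$. We have $\eps_S(e)=1$ and $\eps_S(\frac12)=(-1)^{|S|}$ for all $S\subseteq[n]$. Hence, if all nonzero entries of a sequence $d_{AB}$ have the sign $s$ (with $s=0$ if there are none), Lemma~\ref{lem:nearest} gives
\[
\sgn\bigl(L(A)-L(B)\bigr)=s,\qquad
\sgn\bigl(R(A)-R(B)\bigr)=(-1)^{r+|A\cap B|}\,s.
\]
For an arc, $s=+1$ by Lemma~\ref{lem:arc} and the exponent is $2r-2$, which gives (i). For the pair $I,J$ the exponent is odd, which gives (ii).

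\medskip
This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:odd}.\qed

\section{An example and two consequences}\label{sec:example}

Let $r=3$, $n=4$, let all signs of $\sigma$ be positive, and take $I=\{1,3\}$ and $J=\{2,4\}$. Then $d_{IJ}=(-1,-1,1,1)$, so we are in Case~1 with $e=\frac52$. We find $\lambda=243$ and the following values, where $\pm$ marks a sign that can be chosen freely.
\[
\begin{array}{c|rrrrrr}
A & 12 & 13 & 14 & 23 & 24 & 34\\ \hline
\eps_A(e) & + & - & - & - & - & +\\
L(A) & 0 & -9 & -9 & -3 & -3 & 12\\
\lambda R(A) & 12 & -3 & -9 & -3 & -9 & 0\\
h(A)-h(I) & 24 & 0 & -6 & 6 & 0 & 24\\
\sigma^*(A+e) & + & \pm & + & - & \pm & +
\end{array}
\]

Two further facts can be read off from the proof. First, the arcs are exactly the relations which generate the partial order used in \cite{BFS}. By Lemmas~\ref{lem:arc} and~\ref{lem:nearest}, the function $L_{n+1/2}$ strictly decreases along every arc. This recovers the acyclicity proved by Felsner and Weil \cite[Lemma~10]{FW}.

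Second, parity plays no role in Case~1. In every rank, therefore, an extension through $I$ and $J$ exists as soon as $d_{IJ}$ changes sign. In particular, in the examples of even rank found in \cite{BFS}, the sequence $d_{IJ}$ has no sign change for any pair $I,J$ that admits no extension.

\end{document}
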